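# Leakage-to-erasure conversion at full code distance in a neutral-atom surface code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leakage detection units (LDUs) turn atom loss into erasure, at the price of an ancilla and one or two entangling gates per data atom. Circuits that absorb the LDU into syndrome extraction avoid this price, but they reveal a loss only after several gates have been missed. For the rotated surface code of distance $d$, the best proven loss distance with an efficient decoder is then about $2d/3$. We show that a three-coupler circuit attains exactly $d$ with minimum-weight matching. Any $\ell$ flagged atoms together with any $w$ unflagged faults are corrected whenever $\ell+2w<d$, which is optimal, and the logical error rate obeys a corresponding threshold bound. The circuit has the usual four entangling layers per round. For the whole patch, it needs one more atom and one more gate per round than a circuit with no leakage protection. The guarantee holds even if a leaked atom dephases all of its gate partners. Finally, we show that adding teleportation-based LDUs gives the same distance against the simultaneous loss of both atoms in a gate.

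## I. Introduction

Atoms in optical tweezers escape their traps, become stranded in Rydberg states, and decay into the wrong hyperfine sublevels. If each such event is located in space and time, it becomes an erasure, and a distance-$d$ code corrects $d-1$ of them [1]. Chow *et al.* [2] demonstrated circuit-based conversion of this kind in cesium, using the standard two-gate LDU [3] and a one-gate teleportation LDU. Their analysis neglected errors caused by the LDU itself. They also noted that a SWAP-type LDU destroys the data qubit when its ancilla is missing, and they left open how best to place LDUs in a code.

Much has since been learned about this question. With an LDU on every data atom, simulations of pure loss show a logical error rate scaling as the $d$-th power of the loss rate [4]. The extra gates can be avoided by exchanging data and ancilla roles during syndrome extraction [5–7]. The figure of merit is the *loss distance* $d_{\rm loss}$ of Liu *et al.* [8]. It is defined by a logical error rate $O[c^d(p_e^{d_{\rm loss}}+p^{d/2})]$ at loss rate $p_e$ and Pauli error rate $p$, with $c$ independent of $d$.

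The Mid-SWAP circuit [8] and the closely related moonwalking circuit [9] reach the optimal scaling $d$, but two obstacles remain. First, their decoders must enforce that each atom is lost only once, by integer programming or branch-and-bound search, and no polynomial worst-case running time is known. Matching attains about $2d/3$ [8,10], although belief propagation narrows the gap numerically [11]. Second, these results assume that gates on a lost atom are simply skipped, whereas a loss during a Rydberg pulse can also dephase the partner. Pavlovich *et al.* report that none of their circuits reaches the optimal scaling in that case with end-of-life readout alone [9]. The unrotated code attains $d$ with matching, but has twice as many atoms [8,12].

In this work we remove both obstacles at the cost of the standard rotated code (Table I). We use a circuit in which the entire life of an atom can affect only one of $d$ disjoint copies of each logical operator. The decoder therefore has no need to know when, or how, the atom leaked.

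| Circuit | Relative space-time cost | Matching | Exact search |
|---|---|---|---|
| Mid-SWAP, moonwalking [8–10] | 1 | $\sim 2d/3$ | $\sim d$ |
| Teleportation, foliated [8,10] | $>1$ | $\sim 2d/3$ | $\sim d$ |
| Unrotated code with SWAP [8,12] | 2 | $\sim d$ | $\sim d$ |
| This work | 1 | $d$ | not needed |

*Table I. Loss distances. The last row also allows arbitrary dephasing of gate partners.*

The bulk of the circuit is not new. The three-coupler ("hex-grid") circuit, its mid-cycle description, and the exchange of qubit roles are due to McEwen, Bacon and Gidney [6]; see also [13]. We adapt the Pauli envelope of [8], zero-weight matching edges for erasures [14], and the path counting of [15]. The use of code geometry to make leakage harmless appears in [12,16]. Our contribution is the confinement property of this circuit, boundaries included, and the decoding guarantees that follow from it.

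Section II gives the circuit and the main theorem, and applies them to the three leakage pathways of [2]. Section III treats pair loss. Proofs are in the Appendix. All results are analytic.

### A. Methods

An atom is loaded, takes part in CNOT gates, and is read out once. Each CNOT is a CZ pulse with Hadamards on the target. As in [2], the readout returns 0, 1 or "neither". In the last case we call the atom *flagged* and record the bit 0.

In a given run, some atoms are *leaky*, including all flagged ones. The preparation, evolution and readout of a leaky atom are arbitrary, and it may interact with an environment. We assume only that a CZ pulse between a leaky atom and a non-leaky partner acts as

$$V_0\otimes|0\rangle\langle0|+V_1\otimes|1\rangle\langle1| .\tag{1}$$

The projectors act on the partner. The operators $V_0,V_1$ act on the leaky atom and the environment, and may differ from pulse to pulse. This includes the ideal gate, the skip-gate model [8,9] and the "tailored" dephasing model [9,17].

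An *ordinary fault* replaces one preparation, CNOT, idle step or readout by an arbitrary operation on the qubits involved. We write $\ell$ for the number of flagged atoms, and $w$ for the number of ordinary faults plus the number of unflagged leaky atoms.

**Lemma 1.** *Every record of bits that can occur in such a run can also occur in the leakage-free circuit, with Pauli errors inserted only on the world lines of the leaky atoms and at the ordinary faults.*

## II. Built-In LDU With No Added Gate Layers

Fix $d\ge2$. The array has sites $(i,j)$ with $1\le i,j\le d$, where $i$ labels the row. Each site has two atom slots, $a_{ij}$ and $b_{ij}$. The corner $(d,1)$ is an exception: it has only $a_{d1}$ and a spare atom. Dropping factors on slots that do not exist, define the checks

$$
\begin{aligned}
G^Z_{ij}&=Z(a_{ij})Z(b_{ij})Z(a_{i+1,j})Z(b_{i,j+1}), &&1\le i\le d-1,\ \ 0\le j\le d,\\
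G^X_{ij}&=X(a_{ij})X(b_{ij})X(a_{i,j-1})X(b_{i-1,j}), &&1\le i\le d+1,\ \ 2\le j\le d,
\end{aligned}\tag{2}
$$

and the logical operators $\bar Z_i=\prod_j Z(a_{ij})$ and $\bar X_j=\prod_i X(a_{ij})$.

In round $t$, site $(i,j)$ is an *X-site* if $i+j+t$ is even and a *Z-site* otherwise. The round has five steps, in which arrows point from control to target.

1. For every X-site, apply the CNOTs $b_{ij}\to a_{i,j-1}$ (if $j>1$) and $a_{ij}\to b_{i-1,j}$ (if $i>1$).
2. Apply the on-site CNOTs of Table II.
3. Read out one atom per site, as in Table II. Load a fresh atom into its slot, in the $+1$ eigenstate of the measured Pauli operator.
4. Repeat step 2.
5. Repeat step 1.

| Site | CNOT | Readout | Check measured |
|---|---|---|---|
| Z-site, $i<d$ | $b\to a$ | $Z(a)$ | $G^Z_{ij}$ |
| X-site, $i<d$, $j>1$ | $b\to a$ | $X(b)$ | $G^X_{ij}$ |
| X-site, $i<d$, $j=1$ | none | $Z(b)$ | $G^Z_{i0}$ |
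| X-site, $i=d$, $j>1$ | $a\to b$ | $X(a)$ | $G^X_{dj}$ |
| Z-site, $i=d$, $j>1$ | none | $X(b)$ | $G^X_{d+1,j}$ |

*Table II. On-site operations away from the corner.*

In place of steps 2–4, the corner runs the teleportation LDU of [2]. A CNOT acts from $a_{d1}$ onto the spare in $|0\rangle$, the old atom is read out in the $X$ basis, and the spare takes over the slot.

At every other site, the two slots are read out in alternate rounds. As in a SWAP LDU, the older atom is measured and the younger one keeps the information. Refilling is unconditional, and no atom lives longer than two rounds. The circuit uses $2d^2$ atoms, with $4d(d-1)+1$ CNOTs in four layers between readouts. The unprotected rotated code uses $2d^2-1$ atoms and $4d(d-1)$ CNOTs.

Replacing a measured atom is equivalent to keeping it and applying a known Pauli operator. We track these operators and the teleportation byproducts in software. Each round is then a nondestructive measurement of the checks in Table II.

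**Memory experiment.** We load all slots in $|0\rangle$, with $\bar X_1$ applied if the stored bit is 1. We run rounds $1,\dots,T$ and read out all slots in the $Z$ basis. For $0\le s\le T$, *cycle* $s$ is the part of the circuit between the readouts of rounds $s$ and $s+1$. *Gap* $s$ is the instant between those two rounds. Cycle 0 and gap 0 begin at the initial loading, while cycle $T$ and gap $T$ end at the final readout.

**Vertices.** For $1\le i\le d-1$ and $0\le j\le d$, the *detector* $v_s(i,j)$ compares the last value of $G^Z_{ij}$ before gap $s$ with the first value after it. The initial value $+1$ and the value computed from the final readout both count as values. Each check is measured every other round, so two consecutive values of $s$ can name the same detector.

We add two unobserved *terminals*, $v_s(0,j)\equiv\top$ and $v_s(d,j)\equiv\bot$. They count as flipped when the final value of $\bar Z_1$, respectively $\bar Z_d$, is wrong. The vertex $v_s(i,j)$ has *level* $i$.

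**Boxes.** For each site and $0\le t\le T+1$, define

$$Q_{ijs}=\{v_s(i',j'):\ i'\in\{i-1,i\},\ j'\in\{j-1,j\}\},\qquad B_{ijt}=Q_{ij,t-1}\cup Q_{ijt},\tag{3}$$

where $Q_{ijs}$ is empty unless $0\le s\le T$. A *box* $B_{ijt}$ lies in two adjacent levels.

An atom at site $(i,j)$ that is read out at the end of cycle $t$ is assigned the box $B_{ijt}$. As an exception, an atom loaded in step 3 of round $T$ is assigned $B_{ij,T+1}$. Each box then belongs to at most one atom. An ordinary fault at site $(i,j)$ in cycle $t$ is assigned $B_{ijt}$, where a gate between sites is located at its control. A box is *faulty* if it is assigned to an ordinary fault or to an unflagged leaky atom.

**Lemma 2 (confinement).** *Any product of Pauli errors on the world line of one atom, or at one ordinary fault, flips an even number of vertices, all in the assigned box.*

**Decoder.** Each box contributes an edge of weight 1 between every two of its vertices. Each flagged atom contributes an edge of weight 0 between every two vertices of its *footprint*, which in this section is its box. Parallel edges are kept distinct.

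The decoder finds a minimum-weight edge set $C$ whose odd-degree detectors are exactly the flipped ones. This is done in polynomial time by minimum-weight matching [18], on a graph of size $O(d^2T)$. It outputs the final value of $\bar Z_1$, inverted if $C$ has odd degree at $\top$.

**Theorem 1.**

*(a) For every $T$, the decoder succeeds whenever $\ell+2w<d$.*

*(b) Suppose that for every set $S$ of atoms and every set $S'$ of boxes,*

$$\Pr[\text{all of }S\text{ flagged and all of }S'\text{ faulty}]\le p_e^{|S|}\,p^{|S'|}.\tag{4}$$

*If $x=45\,(p_e+2\sqrt p)<1$, then*

$$P_{\rm fail}\le\frac{d(T+2)}{45}\,\frac{x^d}{1-x}.\tag{5}$$

*(c) If $\ell+2w\ge d$, no decoder corrects every run with at most $\ell$ flagged atoms and $w$ ordinary faults.*

*The same statements hold for a memory experiment in the $X$ basis.*

Independent noise satisfies Eq. (4). Here $p_e$ bounds the probability that an atom is flagged, and $p$ bounds the summed probability of the finitely many unflagged events assigned to a box. Since $x^d\le180^d(p_e^d+p^{d/2})$, Eq. (5) gives $d_{\rm loss}=d$ for any $T$ polynomial in $d$.

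The reason for the theorem is that $\bar Z_i$ stays in row $i$ throughout the circuit. Other rows touch row $i$ only through the gates $a_{i+1,j}\to b_{ij}$ and $a_{ij}\to b_{i-1,j}$. At the first, $\bar Z_i$ has no support on the target. At the second, it acts as $Z$ on the control. In neither case does it matter what has happened to the atom in the other row.

### A. Atom loss

Equation (1) holds with $V_0=I$, $V_1=Z$ before a loss, and with $V_0=V_1$ after it. A loss during a pulse can leave an unknown phase on the partner, which also has this form. Any $d-1$ lost atoms are therefore corrected, whenever they are lost. This includes failed loading of a fresh atom and loss during the transfer of information. The missing-ancilla failure of the SWAP LDU [2] thus costs one erasure, like any other loss.

### B. Rydberg leakage

An atom stranded in a Rydberg state can blockade its later partners and imprint a phase on each [2]. This is Eq. (1) with $V_1=e^{i\phi}V_0$. If the atom has been ejected by the time of its readout, the whole sequence of errors costs one erasure. If the excitation hops to a partner, both atoms must be counted as leaky.

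### C. Hyperfine leakage

A readout that does not resolve Zeeman sublevels leaves hyperfine leakage unflagged. Such an atom adds one to $w$, however many gates it spoils and whether or not it returns to the qubit subspace. It costs no more distance than a single Pauli error. For the same reason, with two-outcome readout the circuit still corrects any $\lfloor(d-1)/2\rfloor$ leaky atoms.

## III. Teleportation-Based LDUs for Pair Loss

A single Rydberg decay can remove both atoms of a gate [19]. Theorem 1 counts this as two erasures. It can be made to count as one through two changes to the circuit.

1. Always read out $b$. The on-site gate is $a\to b$ at Z-sites with $i<d$, followed by readout of $Z(b)$. It is $b\to a$ at X-sites with $j>1$, followed by readout of $X(b)$. The gate-free rows of Table II are unchanged, and the corner idles in steps 2–4.
2. Between consecutive rounds, pass every slot through a teleportation LDU.

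This adds one gate layer and about $2d^2$ CNOTs per round, and at most doubles the number of atoms in use. Each atom now takes part in a single round $t$ and is assigned the box $B_{ijt}$. For a $b$ atom at a Z-site, we take the footprint to be only the level-$i$ part of this box. For all other atoms it is the whole box.

A *loss event* flags either one atom or two atoms that share a gate.

**Theorem 2.** *In the modified circuit, suppose that the flagged atoms arise from $\ell$ loss events. Then the decoder succeeds whenever $\ell+2w<d$. There is also an absolute constant $K$ with the following property. If Eq. (4) holds for sets $S$ of loss events, and $q=\max(p_e,\sqrt p)\le1/(4K^2)$, then*

$$P_{\rm fail}\le3d(T+2)(K^2q)^d .\tag{6}$$

## IV. Summary and Outlook

Circuit-based leakage-to-erasure conversion can achieve the full erasure distance of the rotated surface code with no added gate layers, no mid-circuit erasure checks, and a polynomial-time decoder. The proof allows faults in every operation and uses only one property of leakage, Eq. (1).

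The results have several limits. The constant 45 is a crude counting bound. We have not estimated the true threshold or the error rates at small $d$, where tuned weights or belief propagation [11] may matter more than the exponent. Leakage that flips the partner's qubit state is outside Eq. (1), and each such gate counts as an ordinary fault. Finally, the theorems concern memory. An atom in Sec. II spans two rounds, so we do not claim the optimal time-like distance found for foliated circuits [10]. Extending confinement to lattice surgery and to high-rate codes remains open.

## Appendix: Supporting Derivations

### 1. Reduction to Pauli errors (Lemma 1)

Fix a record. Regard the leaky atoms as part of the environment, and give each one a stand-in qubit. The stand-in is left untouched until just before the readout, when it is set to the recorded bit and measured. This does not change the probability of the record.

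Every step can now be written as the ideal step combined with a sum of Pauli operators, whose coefficients are operators on the environment. For an ordinary fault, these Pauli operators act on the qubits of that fault. For a preparation, single-qubit gate or readout of a leaky atom, they act on its stand-in. For a gate between two leaky atoms, they act on the two stand-ins.

It remains to treat a CZ pulse between a stand-in $u$ and a non-leaky partner $r$. With $V_\pm=(V_0\pm V_1)/2$ and $\mathrm{CZ}^2=I$, Eq. (1) equals

$$(V_++V_-Z_r)\cdot\tfrac12(I+Z_u+Z_r-Z_uZ_r)\cdot\mathrm{CZ}.$$

Because $Z_r\,\mathrm{CZ}=X_u\,\mathrm{CZ}\,X_u$, every term is the ideal gate with Pauli operators before and after it on $u$ alone.

Expanding all steps writes the unnormalized final state for this record as a sum over Pauli insertions of the stated kind. If the record has nonzero probability, at least one term is nonzero. The record can then occur with that insertion. ∎

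### 2. Checks measured and gate count

The check $G^Z_{ij}$ can overlap only $G^X_{ij}$, $G^X_{i,j+1}$, $G^X_{i+1,j}$ and $G^X_{i+1,j+1}$. The respective overlaps are

$$\{a_{ij},b_{ij}\},\quad\{a_{ij},b_{i,j+1}\},\quad\{a_{i+1,j},b_{ij}\},\quad\{a_{i+1,j},b_{i,j+1}\}.$$

Both slots exist whenever the $X$ check does, so all checks commute. Each $X$ check contains zero or two $a$ slots of any row, and each $Z$ check contains zero or two of any column. Hence $\bar Z_i$ and $\bar X_j$ commute with all checks.

Where there is an on-site gate, the measured operator pulls back through step 2 to $Z(a_{ij})Z(b_{ij})$ at a Z-site and to $X(a_{ij})X(b_{ij})$ at an X-site. In step 1, the slots of a Z-site are targets of $b_{i,j+1}$ and $a_{i+1,j}$, which gives $G^Z_{ij}$. The slots of an X-site control $b_{i-1,j}$ and $a_{i,j-1}$, which gives $G^X_{ij}$. In the gate-free rows of Table II, slot $b$ is idle and carries a weight-one check. Steps 4 and 5 invert steps 2 and 1, so the round measures these checks nondestructively. The same calculation applies to Sec. III.

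A cycle between two rounds contains one copy of step 1 for each parity of $t$, for a total of $2d(d-1)$ gates. It also contains one on-site gate for each of the $2d(d-1)$ checks of weight above one, and one corner gate. The total is $4d(d-1)+1$.

### 3. Confinement (Lemma 2)

Without errors, no vertex is flipped. The flips caused by Pauli errors add modulo 2. A $Z$ error stays of $Z$ type under CNOTs and flips no vertex, so we need consider only $X$ errors. By Eq. (2), an error in gap $s$ flips

$$X(a_{ij}):\ \{v_s(i-1,j),\,v_s(i,j)\},\qquad X(b_{ij}):\ \{v_s(i,j-1),\,v_s(i,j)\},\tag{A1}$$

except that $X(b_{dj})$ flips nothing. The four slots

$$a_{ij},\quad b_{ij},\quad a_{i,j-1},\quad b_{i-1,j}\tag{A2}$$

therefore correspond to the four sides of the square $Q_{ijs}$. Any product of $X$ errors on them in gap $s$ flips an even subset of $Q_{ijs}$.

Take an $X$ error on site $(i,j)$ anywhere in cycle $s$, and commute it forward or backward to gap $s$. It crosses no readout. It crosses at most one on-site layer, which keeps it on the site, and then at most one layer of gates between sites. If $(i,j)$ is a Z-site in that layer, its slots are targets or idle, and the error is unchanged. If it is an X-site, the error can spread only to $a_{i,j-1}$ and $b_{i-1,j}$. In both cases it ends on the slots (A2).

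A Pauli error on either atom of a teleportation LDU is equivalent to a Pauli error on the teleported slot, so the corner is covered as well.

An atom stays at one site and lives within the cycles covered by its box. This proves the claim for atoms, and also for faults within a site. For a faulty gate between sites, the error on the control has just been treated. An $X$ error on the target commutes with that gate layer, and the target is one of the slots (A2) of the control's site. ∎

### 4. Failure paths and Theorem 1(a)

Call the footprints of flagged atoms and the faulty boxes *marked sets*, and call the edges they contribute *marked edges*.

**Lemma 3.** *If the decoder fails, there is a simple path from $\top$ to $\bot$ consisting of $n_0$ edges from distinct flagged atoms, $n_1$ edges from distinct faulty boxes, and $n_2\le n_1$ unmarked edges.*

*Proof.* By Lemmas 1 and 2, the set of flipped vertices is a sum modulo 2 of even subsets of marked sets. Pairing the vertices within each subset gives a set $E$ of marked edges whose odd-degree vertices are exactly the flipped ones.

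The symmetric difference $C\oplus E$ has even degree at every detector. On failure it has odd degree at $\top$, so it contains a path from $\top$ to $\bot$.

Let $H$ consist of $C$ and all marked edges, and let $P$ be a path from $\top$ to $\bot$ in $H$ with the fewest edges. Then $P$ uses at most one edge from each marked set. Otherwise the edge joining the first and last vertices of $P$ in that set would shorten it.

The $n_2$ unmarked edges of $P$ have weight 1 and belong to $C$. The set $C\oplus P$ has the same odd-degree detectors as $C$, and its weight exceeds that of $C$ by at most $n_1-n_2$. Minimality of $C$ gives $n_2\le n_1$. ∎

Every edge changes the level by at most one, and $P$ runs from level 0 to level $d$. Failure therefore implies

$$d\le n_0+n_1+n_2\le n_0+2n_1\le\ell+2w ,$$

which proves Theorem 1(a). ∎

### 5. Failure probability: Theorem 1(b)

For each of the $n\ge d$ edges of $P$, record its box and its type 0, 1 or 2. The first box contains $\top$, which leaves $d(T+2)$ choices. Consecutive boxes share a detector, so their indices differ by at most 1 in $i$, at most 1 in $j$, and at most 2 in $t$. There are thus at most $d(T+2)\,45^{n-1}$ box sequences.

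Fix a sequence and types that satisfy Lemma 3. The type-0 boxes specify $n_0$ distinct flagged atoms, and the type-1 boxes are $n_1$ distinct faulty boxes. By Eq. (4) and $n_2\le n_1$, this has probability at most

$$p_e^{n_0}p^{n_1}\le p_e^{n_0}(\sqrt p)^{n_1+n_2}.$$

Summing the right side over all assignments of types gives $(p_e+2\sqrt p)^n$. Summing over box sequences and over $n\ge d$ gives Eq. (5). ∎

### 6. Optimality and the other basis: Theorem 1(c)

If $\ell+2w\ge d$, partition the slots $a_{11},\dots,a_{d1}$ into sets $L,W_0,W_1$ with $|L|\le\ell$ and $|W_0|,|W_1|\le w$. Just before the final readout, lose the atoms in $L$ and flip those in $W_k$, where $k$ is the stored bit. Since $\bar X_1$ commutes with every check, the two stored bits produce the same distribution of records. No decoder is always right on both. ∎

For the $X$ basis, reflect the array by $(i,j)\mapsto(d+1-j,\,d+1-i)$ and exchange $X$ with $Z$, which reverses every CNOT. This fixes the corner, exchanges the two families in Eq. (2), and maps step 1 to step 1 of the opposite parity. The proofs depend neither on the parity of the first round nor on the direction of the on-site gates, so they apply unchanged.

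### 7. Pair loss (Theorem 2)

The argument of Sec. 3 of this Appendix confines the errors of each atom to its box. A $b$ atom at a Z-site is the target of every gate it meets in its round. Its $X$ errors therefore reach an adjacent gap as $X(b_{ij})$, and errors during its teleportation also act on that slot alone. By Eq. (A1), it flips only vertices of level $i$. Lemma 3 thus holds with the smaller footprints.

Say that an edge *crosses cut* $i$ if it joins levels $i-1$ and $i$. The edges contributed by one loss event cross at most one cut. This is immediate for one atom, or for two atoms in the same row. The only gates between rows are $a_{ij}\to b_{i-1,j}$. Their target is a $b$ atom at a Z-site, whose edges cross no cut.

Attribute each of the $n_0$ zero-weight edges of $P$ to a loss event that flagged its atom, and let $m\le\ell$ be the number of distinct events used. The path must cross all $d$ cuts, so

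$$d\le m+n_1+n_2\le\ell+2w .$$

This proves the first claim.

For the second, $n_0\le2m$ implies $m+n_1+n_2\ge\max(d,n/2)$, where $n$ is the length of $P$. A given sequence of boxes, types and events therefore has probability at most

$$p_e^m\,p^{n_1}\le q^{m+2n_1}\le q^{\max(d,\,n/2)}.$$

Each box now belongs to at most three atoms, and each atom belongs to a bounded number of possible events. Hence there are at most $d(T+2)K^n$ such sequences, for an absolute constant $K\ge2$. For $K\sqrt q\le1/2$,

$$\sum_{n\le2d}K^nq^d+\sum_{n>2d}(K\sqrt q)^n\le3(K^2q)^d ,$$

which gives Eq. (6). The reflection in Sec. 6 of this Appendix preserves the modified on-site rules, so the $X$ basis follows as before. ∎

## References

[1] Y. Wu, S. Kolkowitz, S. Puri, and J. D. Thompson, Nat. Commun. **13**, 4657 (2022).

[2] M. N. H. Chow, V. Buchemmavari, S. Omanakuttan, B. J. Little, S. Pandey, I. H. Deutsch, and Y.-Y. Jau, PRX Quantum **5**, 040343 (2024); arXiv:2405.10434.

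[3] D. Gottesman, arXiv:quant-ph/9705052; J. Preskill, arXiv:quant-ph/9712048.

[4] H. Perrin, S. Jandura, and G. Pupillo, Quantum **9**, 1884 (2025).

[5] M. Suchara, A. W. Cross, and J. M. Gambetta, Quantum Inf. Comput. **15**, 997 (2015).

[6] M. McEwen, D. Bacon, and C. Gidney, Quantum **7**, 1172 (2023).

[7] G. Baranes *et al.*, arXiv:2502.20558.

[8] P. Liu, S. J. S. Tan, E. Huang, U. A. Acar, H. Zhou, and C. Zhao, arXiv:2603.04156.

[9] M. Pavlovich, I. Rojkov, C. Wang, and S. Puri, arXiv:2607.29443.

[10] R. Bi, N. Astrakhantsev, T. B. Smith, M. Pavlovich, M. Li, and S. Puri, arXiv:2611.28219.

[11] P. Liu, S. Y. Cao, Y. Shi, and U. A. Acar, arXiv:2612.40386.

[12] C.-C. Yu *et al.*, "Locating Rydberg decay error in SWAP-LRU" (2025).

[13] D. M. Debroy *et al.*, Quantum **9**, 1936 (2025).

[14] T. M. Stace, S. D. Barrett, and A. C. Doherty, Phys. Rev. Lett. **102**, 200501 (2009).

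[15] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[16] N. C. Brown, M. Newman, and K. R. Brown, arXiv:1903.03937.

[17] K. Chang *et al.*, "Surface code with imperfect erasure checks," arXiv:2408.00842.

[18] J. Edmonds and E. L. Johnson, Math. Program. **5**, 88 (1973).

[19] H. Perrin, G. Roger, and G. Pupillo, arXiv:2603.24237.
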